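\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\A}{{\mathbf A}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\hC}{\widehat{C}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Symmetries of cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the non-existence theorem of Clozel and Rajan from cyclic to arbitrary Galois extensions. For every $n$ and every number field, we determine which groups of Galois conjugations, twists and dualities fix a cusp form on $GL(n)$.
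\end{abstract}

\maketitle

\section{Introduction}

According to Langlands' conjectures, cusp forms on $GL(n)$ over a number field $E$ should behave like irreducible representations of a group having the Weil group $W_E$ as a quotient. Three operations are defined on both sides without any conjecture: conjugation by an automorphism of $E$, twisting by an idele class character, and passage to the contragredient. For the Weil group, Schur's lemma restricts the combinations of these operations that can fix an irreducible representation. For cusp forms such restrictions have to be proved by other means. They are needed whenever one iterates the descent theorem of Langlands and of Arthur and Clozel \cite{AC}.

Lapid and Rogawski \cite{LR} studied the relation ${}^\sigma\Pi\simeq\Pi\otimes\omega$, where $\sigma$ generates the Galois group of a non-trivial cyclic extension $E/F$; an earlier case is treated in \cite{F}. They conjectured that it has no cuspidal solution when the restriction of $\omega$ to the idele classes of $F$ has class field $E$, and proved this for $n=2$. Rajan \cite{R1} deduced from the conjecture that an invariant cusp form descends, after a twist, along a solvable extension. Clozel and Rajan \cite{CR} proved the conjecture for all $n$.

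These results concern one automorphism at a time, or a solvable group acting without twists. Here we treat arbitrary groups, solvable or not, and we obtain a necessary and sufficient condition for a cuspidal solution to exist in a given rank.

\subsection{Main theorem}
All characters and representations are unitary, and those of Weil groups are continuous and finite-dimensional. For a number field $F$, let $C_F$ be the idele class group and $\hC_F$ its group of characters, with values in the unit circle $\T$. We put ${}^\sigma\pi=\pi\circ\sigma^{-1}$, and write $\pi^\vee$ for the contragredient.

A \emph{Hecke family} of rank $n$ over $F$ is a collection $t=(t_v)$ of semisimple classes in $GL(n,\C)$, indexed by almost all places of $F$. Two families that agree almost everywhere are identified. Twists, conjugates and duals are defined in the obvious way. For any finite extension $K/F$, the base change $t^K$ is given by $(t^K)_u=t_v^{f(u/v)}$, where $f(u/v)$ is the residue degree. By strong multiplicity one, we may identify a cuspidal representation with its family of Hecke matrices, and we call such families \emph{cuspidal}. For $\chi\in\hC_F$ we have $\chi^K=\chi\circ N_{K/F}$.

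Let $E/F$ be Galois. We call a Hecke family $t$ over $F$ a \emph{formal cusp form for $E/F$} if $t^K$ is cuspidal for every intermediate field $K$ such that $\Gal(E/K)$ is nilpotent.

\begin{theorem}\label{main}
Let $E/F$ be any finite Galois extension of number fields, with group $G$. Let $\omega:G\to\hC_E$ be a cocycle: $\omega_{\sigma\tau}=\omega_\sigma\,{}^\sigma\omega_\tau$. Suppose that a cuspidal representation $\Pi$ of $GL(n,\A_E)$ satisfies
\begin{equation}\label{rel}
{}^\sigma\Pi\simeq\Pi\otimes\omega_\sigma\qquad(\sigma\in G).
\end{equation}
\begin{enumerate}
\item The cocycle $\omega$ is a coboundary.
\item More precisely, there are $\psi\in\hC_E$ and a formal cusp form $t$ for $E/F$ such that
\[
\Pi=t^E\otimes\psi,\qquad \omega_\sigma={}^\sigma\psi/\psi\quad(\sigma\in G).
\]
Every such pair equals $(t\otimes\chi,\psi/\chi^E)$ for a unique $\chi\in\hC_F$.
\item Let $\rho$ be a representation of $G$, and $S$ a sufficiently large finite set of places. The Euler products $L^S(s,t\otimes\rho)$ and $L^S(s,t\otimes t^\vee\otimes\rho)$ continue meromorphically to $\C$. Completed by suitable factors at $S$, they satisfy functional equations relating them to their duals at $1-s$. If $n>1$, the first has no zero or pole in $\operatorname{Re}s\ge1$. The second has a pole of order $\dim\rho^G$ at $s=1$.
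\end{enumerate}
\end{theorem}

If $G=\langle\sigma\rangle$, a cocycle amounts to a character $\omega_\sigma$ trivial on $N_{E/F}C_E$, and it is a coboundary exactly when $\omega_\sigma$ is trivial on $C_F$. Thus part (1) contains \cite[Theorem 1]{CR}.

In general, class field theory gives $H^1(G,\hC_E)\simeq H^3(G,\T)$, and this group is not detected on cyclic subgroups. For the quaternion group it is $\Z/8\Z$, and for $SL(2,\mathbb F_5)$ it is $\Z/120\Z$. In both cases the class of order two vanishes on every cyclic subgroup.

\begin{remark}
Parts (2) and (3) give canonical Hecke matrices and $L$-functions for the descent along a non-solvable extension. They fall short of descent itself: we do not prove that $t$ is automorphic over $F$ unless $G$ is nilpotent. For solvable $G$, part (2) also holds with ``cuspidal family'' in place of ``formal cusp form'' (Proposition \ref{solv}). We do not prove that the two descents so obtained agree.
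\end{remark}

\subsection{Cusp forms invariant up to twist}
When $\Pi$ has self-twists, characters satisfying (\ref{rel}) need not form a cocycle. To cover this case, and duality as well, we introduce the group
\[
\cS_E=\hC_E\rtimes(\Aut(E)\times\{\pm1\}),
\]
with multiplication
$(\omega,\sigma,\epsilon)(\omega',\sigma',\epsilon')=(\omega\,({}^\sigma\omega')^\epsilon,\sigma\sigma',\epsilon\epsilon')$.
The element $(\omega,\sigma,1)$ sends $\Pi$ to ${}^\sigma\Pi\otimes\omega$, and $(\omega,\sigma,-1)$ sends $\Pi$ to ${}^\sigma\Pi^\vee\otimes\omega$. The same formulas define an action on isomorphism classes of representations of $W_E$. A self-twist of $\Pi$ has order dividing $n$ and is unramified wherever $\Pi$ is. Hence the stabilizer of $\Pi$ is finite.

Let $\Gamma$ be a finite subgroup of $\cS_E$. We denote by $\Gamma_0$ the subgroup on which $\epsilon=1$, and by $F$ the fixed field of the image of $\Gamma_0$ in $\Aut(E)$. We put $X=\Gamma\cap\hC_E$, and let $L/E$ be the class field of $X$. Since $X$ is normal in $\Gamma$, every automorphism of $E$ occurring in $\Gamma$ extends to $L$. In particular $L/F$ is Galois.

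The next result extends the structure theorem \cite[Theorem 2]{CR}, first formulated in \cite{LR}. We write $AI$ for automorphic induction.

\begin{theorem}\label{structure}
Suppose that $\Gamma$ fixes a cuspidal representation $\Pi$ of $GL(n,\A_E)$. There are fields $F\subset K\subset KE\subset L_1\subset L$ with
\[
K\cap E=F,\qquad [L:L_1]=[L_1:KE],
\]
a formal cusp form $t$ for $L/K$, and a character $\psi_1\in\hC_{L_1}$, such that
\[
\Pi=AI_{L_1}^E(t^{L_1}\otimes\psi_1).
\]
If $E/F$ is solvable, the same holds with a cuspidal representation over $K$ in place of the formal cusp form $t$.
\end{theorem}

\subsection{The groups that occur}
We regard the Weil groups of all number fields as subgroups of $W_\Q$ (see \cite{T}). Lift each $\sigma\in\Aut(E)$ to $w_\sigma\in W_\Q$, with $w_1=1$. For $\gamma=(\omega_\gamma,\sigma_\gamma,\epsilon_\gamma)\in\Gamma$, put $w_\gamma=w_{\sigma_\gamma}$, and define
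\begin{equation}\label{cocycle}
\begin{split}
u(\gamma,\gamma')&=w_\gamma w_{\gamma'}w_{\gamma\gamma'}^{-1}\in W_E,\\
c_\Gamma(\gamma,\gamma',\gamma'')&=\omega_\gamma\bigl(w_\gamma\, u(\gamma',\gamma'')\,w_\gamma^{-1}\bigr).
\end{split}
\end{equation}
Then $c_\Gamma$ is a $3$-cocycle with values in $\T$, on which $\gamma$ acts by $z\mapsto z^{\epsilon_\gamma}$. It is the cup product of $\gamma\mapsto\omega_\gamma$ with the fundamental class.

Suppose that $c_\Gamma=\partial\beta$ for a normalized $2$-cochain $\beta$. Let $X_\beta$ be the radical of the alternating form $\beta(\chi,\chi')/\beta(\chi',\chi)$ on $X$, and put
\[
d(\beta)=\sqrt{|X|\,|X_\beta|}.
\]
Duality contributes a further factor $e(\beta)\in\{1,2\}$, defined in (\ref{e}) in terms of Weil groups. It equals $1$ when $\Gamma=\Gamma_0$.

\begin{theorem}\label{class}
Let $E$ be a number field, $\Gamma$ a finite subgroup of $\cS_E$, and $n\ge1$. The following are equivalent.
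\begin{enumerate}
\item[(a)] $\Gamma$ fixes a cuspidal representation of $GL(n,\A_E)$.
\item[(b)] $\Gamma$ fixes an irreducible $n$-dimensional representation of $W_E$.
\item[(c)] $c_\Gamma=\partial\beta$ for some $\beta$ such that $e(\beta)d(\beta)$ divides $n$.
\end{enumerate}
When they hold, the representation in {\rm(a)} can be taken to be automorphically induced from a character of an abelian extension of $E$. In particular, $\Gamma$ fixes a cusp form of some rank if and only if the class of $c_\Gamma$ in $H^3(\Gamma,\T)$ is trivial.
\end{theorem}

\begin{remark}
Let $\Gamma$ be generated by $\gamma=(\omega^{-1},\sigma,1)$, and let $K/F$ be the class field of $\eta=\omega|_{C_F}$. Then $X$ is cyclic of order $k=[KE:E]$, so $d(\beta)=k$. The class of $c_\Gamma$ is determined by
\[
\prod_{j\bmod|\Gamma|}c_\Gamma(\gamma,\gamma^j,\gamma)=\eta(w_\sigma)^{-k},
\]
and $\eta^k$ is a character of $\Gal(E/F)$. So (c) says that $K\cap E=F$ and that $[K:F]$ divides $n$. These are the conditions found in \cite{LR} and \cite{CR}.
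\end{remark}

In Sections 2 and 3 we deduce Theorems \ref{structure} and \ref{class} from Theorem \ref{main}, which is proved in Sections 4 and 5. From \cite{CR} we use only the case of prime degree. The main point is to consider the pairs formed by a descent and its twisting character, because characters act simply transitively on these pairs. For solvable groups this is a refinement of Rajan's induction \cite{R1}. The general case follows by averaging over Sylow subgroups, as in the induction theory of Mackey functors \cite{D}. Representations of Heisenberg type, attached to groups of self-twists, appear in Sections 2 and 3; compare \cite{La}.

\section{Proof of Theorem \ref{structure}}

\subsection{}
We first state the known results that are used throughout. By \emph{isobaric} we mean an isobaric sum of unitary cuspidal representations. Its cuspidal summands are determined by its Hecke family. For $\pi,\pi'$ cuspidal, $L^S(s,\pi\times\pi'^\vee)$ has a simple pole at $s=1$ if $\pi\simeq\pi'$, and is finite and non-zero there otherwise (\cite{JS2}; see \cite[Chapter 3, \S2]{AC}). The operation $AI$ on Hecke families is defined by equality of Euler factors.

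\begin{enumerate}
\item[(B1)] If $K'/K$ is a tower of cyclic extensions of prime degree, then base change and $AI_{K'}^K$ take isobaric families to isobaric families.
\item[(B2)] Let $K'/K$ be cyclic of prime degree, the class field of $\varepsilon\in\hC_K$. For $\pi$ cuspidal, $\pi^{K'}$ is cuspidal if and only if $\pi\not\simeq\pi\otimes\varepsilon$. Every Galois invariant cuspidal representation over $K'$ is $\pi^{K'}$ for a cuspidal $\pi$, which is unique up to twisting by powers of $\varepsilon$.
\item[(B3)] In the situation of (B1), let $\pi$ and $\Sigma$ be cuspidal over $K$ and $K'$. The multiplicity of $\Sigma$ in $\pi^{K'}$ equals that of $\pi$ in $AI_{K'}^K\Sigma$.
\item[(B4)] Let $K'/K$ be cyclic with generator $\tau$. A character of $C_{K'}$ trivial on $C_K$ has the form $\chi/{}^\tau\chi$. A $\tau$-invariant character of $C_{K'}$ is a base change from $K$.
\end{enumerate}
For (B1) and (B2), see \cite[Chapter 3, Theorems 4.2, 5.1, 6.2]{AC}. In (B3), both multiplicities are the order of the pole of $L^S(s,\pi^{K'}\times\Sigma^\vee)$ at $s=1$. Statement (B4) is dual to the facts that $C_{K'}^\tau=C_K$ and $H^1(\Gal(K'/K),C_{K'})=1$.

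For representations of Weil groups we write $\rho^{K'}$ for restriction and $\Ind_{K'}^K$ for induction.

\begin{lemma}\label{monomial}
Let $L/E'$ be abelian, and let $\theta$ be an irreducible representation of $W_{E'}$ in which $W_L$ acts by a character $\psi$. Then $\theta=\Ind_{L_1}^{E'}\psi_1$ for an intermediate field $L_1$ and a character $\psi_1$ with $\psi_1^L=\psi$.
\end{lemma}

\begin{proof}
Let $W_{L_1}\supset W_L$ be maximal among subgroups with abelian image under $\theta$. It is normal in $W_{E'}$. Let $\psi_1$ be a character occurring in $\theta^{L_1}$. If $w$ stabilizes $\psi_1$ and $y\in W_{L_1}$, then the commutator $[w,y]$ lies in $W_L$ and is killed by $\psi$. So $\theta(w)$ commutes with $\theta(W_{L_1})$, and $w\in W_{L_1}$ by maximality. Clifford's theorem gives the result.
\end{proof}

\subsection{}\label{clifford}
We now prove Theorem \ref{structure}. Put $A=\Gal(L/E)$, so that $X$ is the dual of $A$. Let $\Sigma$ be a cuspidal summand of $\Pi^L$, of rank $r$ and multiplicity $m$, and let $B$ be its stabilizer in $A$.

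The representation $AI_L^E(\Pi^L)$ is the sum of the $\Pi\otimes\chi$ for $\chi\in X$, hence is a multiple of $\Pi$. By (B3),
\begin{equation}\label{AISigma}
AI_L^E\Sigma=m\Pi.
\end{equation}
Base change to $L$ gives $\boxplus_{a\in A}{}^a\Sigma=m\Pi^L$. Therefore $A$ is transitive on the distinct summands of $\Pi^L$, and
\begin{equation}\label{ranks}
|B|=m^2,\qquad n=rm[A:B].
\end{equation}

For $h\in\Gal(L/F)$, choose $(\omega,h|_E,1)\in\Gamma_0$ and put $\kappa_h=(\omega^L)^{-1}$. This does not depend on the choice, since $\chi^L=1$ for $\chi\in X$. The map $\kappa$ is a cocycle, trivial on $A$, and ${}^h\Pi^L=\Pi^L\otimes\kappa_h$. So $\Sigma'\mapsto{}^h\Sigma'\otimes\kappa_h^{-1}$ is an action of $\Gal(L/F)$ on the summands of $\Pi^L$.

Let $H$ be the stabilizer of $\Sigma$ for this action, and $K$ its fixed field. Then $HA=\Gal(L/F)$ and $H\cap A=B$. Thus $K\cap E=F$, and $E'=KE$ is the fixed field of $B$. Theorem \ref{main}, applied to $\Sigma$ and $L/K$, gives a formal cusp form $t$ and a character $\psi$ with
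\begin{equation}\label{Sigma}
\Sigma=t^L\otimes\psi,\qquad {}^h\psi/\psi=\kappa_h\quad(h\in H).
\end{equation}
In particular $\psi$ is $B$-invariant.

Let $\theta$ be an irreducible constituent of $\Ind_L^{E'}\psi$, of dimension $m'$. The group $W_L$ acts on it by $\psi$, so $\theta$ occurs with multiplicity $m'$. Hence $m'^2\le|B|$, that is, $m'\le m$. Write $\theta=\Ind_{L_1}^{E'}\psi_1$ as in Lemma \ref{monomial}.

Since $L/L_1$ is abelian, $t^{L_1}\otimes\psi_1$ is cuspidal. Its base change to $L$ is $\Sigma$, so it is a summand of $AI_L^{L_1}\Sigma$. By (\ref{AISigma}), $AI_{L_1}^E(t^{L_1}\otimes\psi_1)$ is a multiple of $\Pi$. Its rank is $rm'[A:B]\le n$. It therefore equals $\Pi$, and $m'=m$. We obtain $[L:L_1]=[L_1:E']=m$, and
\begin{equation}\label{heis}
\Ind_L^{E'}\psi=m\theta,\qquad\theta\text{ irreducible of dimension }m.
\end{equation}

If $E/F$ is solvable, so is $H$, and we may use Proposition \ref{solv} to obtain (\ref{Sigma}) with $t$ cuspidal. Then $t^{L_1}$ is isobaric, because $\Gal(L/L_1)$ is normal in $B$ and $B$ is normal in $H$. It is cuspidal because $t^L$ is. The rest of the argument is unchanged. \qed

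\section{Proof of Theorem \ref{class}}

\subsection{}
We begin by constructing representations that lie on both sides of the correspondence.

\begin{lemma}\label{generic}
Let $L/E$ be abelian and $L/K$ Galois, put $E'=KE$, and let $\psi\in\hC_L$ satisfy {\rm(\ref{heis})}. Let $\iota\in\Aut(K)$ and $\mu\in\hC_K$ satisfy $\iota^2=1$ and ${}^\iota\mu=\mu$. Let $r\ge1$, and assume that
\begin{equation}\label{parity}
r\text{ is even,}\quad\text{or }\iota\ne1,\quad\text{or }\mu\text{ is a square in }\hC_K.
\end{equation}
Then there is an $r$-dimensional representation $\rho_0$ of $W_K$ such that ${}^\iota\rho_0^\vee\otimes\mu\simeq\rho_0$ and such that
\[
\rho=\Ind_{E'}^E(\rho_0^{E'}\otimes\theta)
\]
is irreducible and induced from a character of an abelian extension of $E$. The Hecke family $(\rho(\mathrm{Frob}_v))$ is cuspidal.
\end{lemma}

\begin{proof}
Choose a cyclic extension $Q/\Q$ of degree $r$, linearly disjoint from $L$, and put $K'=KQ$. We first find an extension $\iota'$ of $\iota$ to $K'$, with $\iota'^2=1$, and $\xi_0\in\hC_{K'}$ such that
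\[
\xi_0\,{}^{\iota'}\xi_0=\mu^{K'}.
\]
If $\iota\ne1$ or $r$ is even, we can choose $\iota'$ of order exactly two. By (B4), $\mu^{K'}$ is the base change of a character of the fixed field of $\iota'$, and we take for $\xi_0$ any extension of that character to $C_{K'}$. In the remaining case we take $\iota'=1$, and for $\xi_0$ a square root of $\mu^{K'}$.

Let $\ell\ge5$ be a prime that splits completely in $LK'$ and above which $\psi$ and $\xi_0$ are unramified. We identify all completions above $\ell$ with $\Q_\ell$, and fix a place $\lambda\mid\ell$ of $K'$. We define a character $\nu$ of $\Z_\ell^\times$ and a character $\xi\in\hC_{K'}$ as follows.
\begin{itemize}
\item If $\iota'=1$, let $\nu$ be quadratic. Choose $a\in K'$ which is a uniformizer at $\lambda$ and a unit at the other places above $\ell$. Let $\xi_1$ be the quadratic character of $K'(\sqrt a)/K'$, and put $\xi=\xi_0\xi_1$.
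\item If $\iota'\ne1$, let $\nu$ have order $\ell-1$. The product of the unit groups above $\ell$ is a compact subgroup of $C_{K'}$. So there is $\xi_1\in\hC_{K'}$ equal to $\nu$ on the units at $\lambda$ and unramified at the other places above $\ell$. Put $\xi=\xi_0\xi_1/{}^{\iota'}\xi_1$. Note that $\iota'\lambda\ne\lambda$ and $\nu^{-1}\ne\nu$.
\end{itemize}
In both cases $\xi\,{}^{\iota'}\xi=\mu^{K'}$, and $\lambda$ is the only place above $\ell$ at which $\xi$ restricts to $\nu$ on the units.

Put $\rho_0=\Ind_{K'}^K\xi$. The first property of $\xi$ gives ${}^\iota\rho_0^\vee\otimes\mu\simeq\rho_0$. The second shows that the conjugates of $\xi^{LK'}$ under $\Gal(LK'/L)\simeq\Gal(K'/K)$ are distinct. Hence $\phi=\rho_0^L\otimes\psi$ is irreducible.

Consider the places of $L$ above $\ell$ at which $\nu$ occurs in the restriction of $\phi$ to inertia. They are the places above $\lambda|_K$, so they form one orbit of $\Gal(L/K)$. Since $\Aut(L)$ acts freely on the places above $\ell$, an automorphism of $L$ fixing $\phi$ lies in $\Gal(L/K)$. By (\ref{heis}), $\psi$ is invariant under $\Gal(L/E')$, which has order $m^2$. So this group is the stabilizer of $\phi$ in $\Gal(L/E)$.

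By Mackey's formula, the commutant of $\Ind_L^E\phi=m\rho$ has dimension $m^2$. Thus $\rho$ is irreducible. With $L_1$ and $\psi_1$ as in Lemma \ref{monomial},
\[
\rho=\Ind_{L_1Q}^E\bigl(\xi^{L_1Q}\,\psi_1^{L_1Q}\bigr),
\]
and $L_1Q/E$ is abelian. The Hecke family of $\rho$ is isobaric by (B1). It is cuspidal because the pole of $L^S(s,\rho\otimes\rho^\vee)$ at $s=1$ is simple.
\end{proof}

\subsection{}
We prove that (a) implies (b). Let $\Gamma$ fix $\Pi$, and keep the notation of \S\ref{clifford}.

A \emph{lift} of $(\omega,\sigma,\epsilon)\in\Gamma$ is an element $(\omega^L,g,\epsilon)\in\cS_L$ with $g$ extending $\sigma$. The lifts form a group that permutes the summands of $\Pi^L$. Let $\Delta$ be the stabilizer of $\Sigma$ in this group. As $A$ is transitive on the summands, every element of $\Gamma$ has a lift in $\Delta$. The elements of $\Delta$ with $\epsilon=1$ form the normal subgroup
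\[
\Delta_0=\{(\kappa_h^{-1},h,1):h\in H\},
\]
and the second condition in (\ref{Sigma}) says that $\Delta_0$ fixes $\psi$.

If $\Gamma=\Gamma_0$, put $\iota=1$ and $\mu=1$. Otherwise choose $\delta=(\eta,g,-1)\in\Delta$. Then $g$ normalizes $H$ and $g^2\in H$, so $\iota=g|_K$ is an automorphism of $K$ with $\iota^2=1$. The map
\[
(t,\psi)\longmapsto({}^\iota t^\vee,\delta\psi),\qquad\delta\psi=\eta/{}^g\psi,
\]
is an involution on the set of pairs satisfying (\ref{Sigma}). By Theorem \ref{main}(2), there is a unique $\mu\in\hC_K$ with
\begin{equation}\label{mu}
{}^\iota t^\vee=t\otimes\mu^{-1},\qquad\delta\psi=\psi\mu^L.
\end{equation}
Applying the involution again, we find that ${}^\iota\mu/\mu$ fixes the pair $(t,\psi)$. Hence ${}^\iota\mu=\mu$.

We check (\ref{parity}). The family $\det t$ is a formal cusp form of rank one. For the trivial character of $C_L$ and the trivial cocycle, both $(1,1)$ and $(\det t,(\det t^L)^{-1})$ are pairs as in Theorem \ref{main}(2). Therefore $\det t\in\hC_K$. If $\iota=1$, then (\ref{mu}) gives $\mu^r=(\det t)^2$, so $\mu$ is a square when $r$ is odd.

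Lemma \ref{generic} now gives $\rho_0$ and an irreducible $\rho$, of dimension $n$ by (\ref{ranks}). The representation $\phi=\rho_0^L\otimes\psi$ is fixed by $\Delta_0$. When $\Gamma\ne\Gamma_0$, it is also fixed by $\delta$, since
\[
\delta\phi=({}^\iota\rho_0^\vee)^L\otimes\delta\psi=({}^\iota\rho_0^\vee\otimes\mu)^L\otimes\psi\simeq\phi.
\]
Induction from $W_L$ to $W_E$ carries the action of a lift of $\gamma$ to the action of $\gamma$. So $\Gamma$ fixes $\Ind_L^E\phi=m\rho$, and hence fixes $\rho$.

\subsection{}
For the other implications we work with Weil groups. Put $N=\T\times W_E$. For $\gamma\in\Gamma$, define an automorphism of $N$ by
\[
\alpha_\gamma(z,x)=\bigl(z^{\epsilon_\gamma}\omega_\gamma(x')^{-1},\,x'\bigr),\qquad x'=w_\gamma xw_\gamma^{-1}.
\]
The group law of $\cS_E$ shows that $\alpha_\gamma\alpha_{\gamma'}$ is $\alpha_{\gamma\gamma'}$ followed by conjugation by $u(\gamma,\gamma')$. For a normalized $2$-cochain $\beta$, put $f=(\beta,u):\Gamma^2\to N$, and consider the identity
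\begin{equation}\label{schreier}
f(\gamma,\gamma')f(\gamma\gamma',\gamma'')=\alpha_\gamma(f(\gamma',\gamma''))\,f(\gamma,\gamma'\gamma'').
\end{equation}
Its component in $W_E$ always holds. By (\ref{cocycle}), its component in $\T$ is the equation $c_\Gamma=\partial\beta$. When this is satisfied, we obtain a group $\cH=\bigsqcup_\gamma Na_\gamma$, containing $N$ as an open subgroup, with
\[
a_\gamma ya_\gamma^{-1}=\alpha_\gamma(y)\quad(y\in N),\qquad a_\gamma a_{\gamma'}=f(\gamma,\gamma')a_{\gamma\gamma'}.
\]
Let $\cH_0$ be the inverse image of $\Gamma_0$.

Call a representation of a subgroup of $\cH_0$ containing $\T$ \emph{genuine} if each $z\in\T$ acts by the scalar $z$. If $R$ is genuine and $h\in\cH\setminus\cH_0$ normalizes the subgroup, let $h*R$ be the dual of $y\mapsto R(h^{-1}yh)$. It is again genuine. A genuine representation $R$ of $\cH_0$ is called \emph{invariant} if $h*R\simeq R$ for all such $h$. It is enough to test one $h$, and there is no condition if $\Gamma=\Gamma_0$.

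\begin{lemma}\label{extend}
The restriction to $W_E$ of an invariant representation of $\cH_0$ is fixed by $\Gamma$. Conversely, every irreducible representation of $W_E$ fixed by $\Gamma$ is such a restriction, for some $\beta$ with $\partial\beta=c_\Gamma$.
\end{lemma}

\begin{proof}
View a representation $\rho$ of $W_E$ as a genuine representation of $N$. Then $\gamma\rho$ is $\rho\circ\alpha_\gamma^{-1}$ if $\epsilon_\gamma=1$, and its dual if $\epsilon_\gamma=-1$. This gives the first assertion.

Suppose that $\rho$ is irreducible and fixed by $\Gamma$. There are operators $J_\gamma$, unitary or antiunitary according to $\epsilon_\gamma$, with $J_1=1$ and $J_\gamma\rho(y)J_\gamma^{-1}=\rho(\alpha_\gamma y)$. By Schur's lemma,
\[
J_\gamma J_{\gamma'}=\beta(\gamma,\gamma')\,\rho(u(\gamma,\gamma'))\,J_{\gamma\gamma'}
\]
for a normalized cochain $\beta$. Associativity gives (\ref{schreier}). The $J_\gamma$ with $\gamma\in\Gamma_0$ extend $\rho$ to $\cH_0$, and the others show that the extension is invariant.
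\end{proof}

Fix $\beta$ with $\partial\beta=c_\Gamma$. We determine the invariant representations of $\cH_0$. The homomorphism $\cH\to W_\Q$, $(z,x)a_\gamma\mapsto xw_\gamma$, gives an exact sequence
\[
1\to\widetilde X\to\cH_0\to W_F\to1,\qquad\widetilde X=\bigsqcup_{\chi\in X}\T a_\chi,
\]
in which $\widetilde X$ is normal in $\cH$. The group $\widetilde X$ is a central extension of $X$ by $\T$, whose centre is the inverse image of $X_\beta$. It has one irreducible genuine representation for each genuine character of its centre. There are $|X_\beta|$ of them, each of dimension $m=[X:X_\beta]^{1/2}$.

For $x\in W_E$ and $\chi\in X$ we have $xa_\chi x^{-1}=\chi(x)a_\chi$. Let $E'\subset L$ be the class field of $X_\beta$. It follows that $W_E$ permutes these representations transitively, with stabilizer $W_{E'}$. It also follows that $W_{E'}/W_L$ maps isomorphically onto the group of inner automorphisms of $\widetilde X$.

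Choose one such representation $\vartheta$. Its stabilizer $\cH_K$ in $\cH_0$ is the inverse image of $W_K$, for a field $K\supset F$ with $KE=E'$. We have $\cH_0=W_E\cH_K$.

The representation $\vartheta$ extends to $\cH_K$. To see this, take any non-zero genuine representation of $\cH_0$, for instance one induced from $N$. Its $\vartheta$-isotypic part is $\vartheta\otimes V$ with $V\ne0$, and is stable under $\cH_K$. Conjugation on $\End(V)$ gives a continuous homomorphism $W_K\to PU(V)$. Every continuous homomorphism $W_K\to PGL(V)$ lifts to $GL(V)$, by Labesse's form of Tate's theorem (\cite{Lab1}; see also \cite{R2}). After a twist, our lift is unitary. Dividing the action on $\vartheta\otimes V$ by this lift gives the extension, which we again denote by $\vartheta$.

By Clifford theory, the genuine representations of $\cH_0$ are the
\[
I(\rho_0)=\Ind_{\cH_K}^{\cH_0}(\vartheta\otimes\rho_0),
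\]
where $\rho_0$ is a representation of $W_K$, unique up to isomorphism. Moreover
\[
\dim I(\rho_0)=m|X_\beta|\dim\rho_0=d(\beta)\dim\rho_0.
\]

If $\Gamma=\Gamma_0$, put $\iota=1$ and $\mu=1$. Otherwise, by transitivity, we can choose $h\in\cH\setminus\cH_0$ whose $*$-action fixes $\vartheta|_{\widetilde X}$. Then $h$ normalizes $\cH_K$ and $h^2\in\cH_K$. So the image of $h$ in $W_\Q$ induces an automorphism $\iota$ of $K$ with $\iota^2=1$. We have $h*\vartheta\simeq\vartheta\otimes\mu$ for a unique $\mu\in\hC_K$. Applying $h$ twice gives ${}^\iota\mu=\mu$. Finally,
\begin{equation}\label{hI}
h*I(\rho_0)\simeq I({}^\iota\rho_0^\vee\otimes\mu).
\end{equation}
We define
\begin{equation}\label{e}
e(\beta)=\begin{cases}2&\text{if $\iota=1$ and $\mu$ is not a square in $\hC_K$,}\\1&\text{otherwise.}\end{cases}
\end{equation}
The next paragraphs show that $e(\beta)d(\beta)$ is the least dimension of a non-zero invariant representation. So $e(\beta)$ does not depend on the choices made.

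\subsection{}
If $I(\rho_0)$ is invariant and $e(\beta)=2$, then (\ref{hI}) gives $(\det\rho_0)^2=\mu^{\dim\rho_0}$, so $\dim\rho_0$ is even. Thus $e(\beta)d(\beta)$ always divides the dimension of an invariant representation. By Lemma \ref{extend}, (b) implies (c).

Assume (c), and put $r=n/d(\beta)$. Then (\ref{parity}) holds. Let $\theta$ be the restriction of $\vartheta$ to $W_{E'}\subset\cH_K$. Since $W_{E'}$ induces all inner automorphisms of $\widetilde X$, the groups $\vartheta(W_{E'})$ and $\vartheta(\widetilde X)$ agree modulo scalars. Hence $\theta$ is irreducible. Since $W_L$ centralizes $\widetilde X$, it acts by a character $\psi$. As $[L:E']=m^2$, condition (\ref{heis}) holds.

Take $\rho_0$ from Lemma \ref{generic}. Then $I(\rho_0)$ is invariant, by (\ref{hI}) when $\Gamma\ne\Gamma_0$. Since $\cH_0=W_E\cH_K$, its restriction to $W_E$ is $\rho=\Ind_{E'}^E(\rho_0^{E'}\otimes\theta)$. This has dimension $n$ and is fixed by $\Gamma$. By Lemma \ref{generic}, its Hecke family is cuspidal and is induced from a character of an abelian extension. This proves (a) and completes the proof of Theorem \ref{class}. \qed

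\section{Solvable subgroups}

From now on we use only (B1)--(B4), standard properties of automorphic $L$-functions, and the following case of the theorem of Clozel and Rajan.

\begin{proposition}[{\cite[Theorem 1]{CR}}]\label{prime}
Let $E/F$ be cyclic of prime degree $p$, with generator $\sigma$. Suppose that ${}^\sigma\Pi\simeq\Pi\otimes\omega$, where $\Pi$ is cuspidal and $\omega$ is trivial on $N_{E/F}C_E$. Then $\omega$ is trivial on $C_F$.
\end{proposition}

\begin{remark}
The proof in \cite{CR} uses the stabilized twisted trace formula. The proposition can also be deduced from descent for cyclic extensions of degree $p^2$, for which an independent proof is available (see \cite{Lab2} and the introduction of \cite{CR}).

Indeed, suppose that $\varepsilon=\omega|_{C_F}\ne1$. Take a prime $\ell\equiv1\pmod{p^2}$ at which $E$ and $\Pi$ are unramified. Let $\eta\in\hC_F$ be the base change of a Dirichlet character of conductor $\ell$ and order $p^2$. Let $F'$ be the class field of $\eta^p/\varepsilon$, and put $E'=EF'$. Then $\varepsilon^{F'}=(\eta^{F'})^p\neq1$, so the class field $L$ of $\eta^{F'}$ is cyclic of degree $p^2$ over $F'$ and contains $E'$. As $L/E$ is cyclic and totally ramified above $\ell$, $\Pi^L$ is cuspidal by (B2).

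Extend $\sigma$ to a generator of $\Gal(E'/F')$. The characters $\omega^{E'}$ and $\eta^{E'}$ agree on $C_{F'}$. By (B4), a twist $\Pi'$ of $\Pi^{E'}$ satisfies ${}^\sigma\Pi'\simeq\Pi'\otimes\eta^{E'}$. Then $\Pi'^L$ is $\Gal(L/F')$-invariant, so it is $\pi^L$ for a cuspidal $\pi$ over $F'$. By (B2), $\Pi'$ is the twist of $\pi^{E'}$ by a power of $\eta^{E'}$, hence is $\sigma$-invariant. Thus $\Pi'\simeq\Pi'\otimes\eta^{E'}$, which contradicts the cuspidality of $\Pi'^L$.
\end{remark}

Let $E/F$, $G$, $\omega$ and $\Pi$ be as in Theorem \ref{main}. For $H\subset G$, write $F_H$ for the fixed field. If $H$ is solvable, let $T(H)$ be the set of pairs $(\pi,\psi)$, with $\pi$ cuspidal over $F_H$ and $\psi\in\hC_E$, such that
\[
\Pi=\pi^E\otimes\psi,\qquad\omega_h={}^h\psi/\psi\quad(h\in H).
\]
There are three operations on these sets.
\begin{enumerate}
\item \emph{Twisting.} The group $\hC_{F_H}$ acts by $\chi\cdot(\pi,\psi)=(\pi\otimes\chi,\psi/\chi^E)$.
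\item \emph{Conjugation.} For $\sigma\in G$, put $\sigma(\pi,\psi)=({}^\sigma\pi,{}^\sigma\psi/\omega_\sigma)$. By the cocycle relation, $\psi\mapsto{}^\sigma\psi/\omega_\sigma$ is an action of $G$, and the second condition defining $T(H)$ says that $H$ fixes $\psi$. Together with (\ref{rel}), this shows that $\sigma$ maps $T(H)$ to $T(\sigma H\sigma^{-1})$. These maps are compatible with products in $G$, and $H$ acts trivially on $T(H)$. Also $\sigma(\chi\cdot x)={}^\sigma\chi\cdot\sigma x$.
\item \emph{Restriction.} If $H'$ is subnormal in $H$, then $\pi^{F_{H'}}$ is isobaric by (B1). It is cuspidal because its base change to $E$ is. So $(\pi,\psi)\mapsto(\pi^{F_{H'}},\psi)$ maps $T(H)$ to $T(H')$. These maps are transitive, commute with conjugation, and carry twisting by $\chi$ to twisting by $\chi^{F_{H'}}$.
\end{enumerate}

\begin{proposition}\label{solv}
For every solvable subgroup $H$ of $G$, the set $T(H)$ is non-empty and $\hC_{F_H}$ acts on it simply transitively.
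\end{proposition}

\begin{proof}
We use induction on $|H|$. The set $T(1)$ consists of all pairs $(\Pi\otimes\psi^{-1},\psi)$, so the case $H=1$ is clear. Otherwise let $H'$ be a normal subgroup of prime index $p$, and let $\tau\in H\setminus H'$. Put $K=F_H$ and $K'=F_{H'}$, and let $\varepsilon\in\hC_K$ have class field $K'$.

Take $x=(\pi',\psi)\in T(H')$. By induction, $\tau x=\mu\cdot x$ for some $\mu\in\hC_{K'}$. Since $\tau^p\in H'$,
\[
x=\tau^px=\bigl(\mu\,{}^\tau\mu\cdots{}^{\tau^{p-1}}\mu\bigr)\cdot x.
\]
The action on $T(H')$ is free, so $\mu$ is trivial on $N_{K'/K}C_{K'}$. We also have ${}^\tau\pi'\simeq\pi'\otimes\mu$. By Proposition \ref{prime} and (B4), $\mu=\chi/{}^\tau\chi$ for some $\chi$.

Replacing $x$ by $\chi\cdot x$, we may assume that $\tau x=x$. Then ${}^\tau\psi/\psi=\omega_\tau$, and $\pi'=\pi^{K'}$ for a cuspidal $\pi$ by (B2). Thus $(\pi,\psi)\in T(H)$.

Let $y,y'\in T(H)$. Their restrictions to $H'$ are fixed by $\tau$, so they differ by a $\tau$-invariant character. By (B4) this character is $\chi^{K'}$ for some $\chi\in\hC_K$. Then $y'$ and $\chi\cdot y$ have the same restriction, and by (B2) they differ by a power of $\varepsilon$. So the action is transitive.

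Finally, suppose that $\chi$ fixes $(\pi,\psi)\in T(H)$. By induction $\chi^{K'}=1$, so $\chi$ is a power of $\varepsilon$. Since $\pi\otimes\chi\simeq\pi$ and $\pi^{K'}$ is cuspidal, (B2) gives $\chi=1$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{}
Every subgroup of a nilpotent group is subnormal. So restriction is defined for every inclusion of nilpotent subgroups of $G$. We shall choose elements of all the corresponding sets $T(H)$ compatibly. It is convenient to use finite $G$-sets.

For a finite $G$-set $Y$, let $F_Y$ be the \'etale $F$-algebra of equivariant maps $Y\to E$. Thus $F_{G/H}=F_H$ and $F_{Y\times Z}=F_Y\otimes_FF_Z$. Let $M(Y)$ be the character group of $(F_Y\otimes_F\A_F)^\times/F_Y^\times$. If $G_y$ denotes the stabilizer of $y$, then $M(Y)$ is the group of families $(\chi_y)_{y\in Y}$ with $\chi_y\in\hC_{F_{G_y}}$ and $\chi_{\sigma y}={}^\sigma\chi_y$.

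A $G$-map $g:Y'\to Y$ makes $F_{Y'}$ an $F_Y$-algebra. Composition with the norm gives $g^*:M(Y)\to M(Y')$, and composition with $F_Y\to F_{Y'}$ gives $g_*:M(Y')\to M(Y)$. Let $Z$ be another finite $G$-set, with projections $q:Y\times Z\to Y$ and $q':Y'\times Z\to Y'$. Then
\begin{equation}\label{mackey}
q_*q^*\chi=\chi^{|Z|},\qquad g^*q_*=q'_*(g\times1)^*.
\end{equation}
The first identity holds because $F_{Y\times Z}$ is free of rank $|Z|$ over $F_Y$. The second says that the norm from $F_{Y'}$ to $F_Y$ commutes with extension of scalars to $F_Z$.

Call $Y$ \emph{nilpotent} if all the $G_y$ are nilpotent. For such $Y$, let $T(Y)$ be the set of families $(x_y)$ with $x_y\in T(G_y)$ and $x_{\sigma y}=\sigma x_y$. Since $G_y$ acts trivially on $T(G_y)$, a family is given by an arbitrary choice at one point of each orbit. By Proposition \ref{solv}, $T(Y)$ is non-empty and $M(Y)$ acts on it simply transitively. We write $x'/x$ for the element of $M(Y)$ carrying $x$ to $x'$.

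For $g:Y'\to Y$, restriction from $G_{g(y')}$ to $G_{y'}$ defines $g^*:T(Y)\to T(Y')$. This is functorial in $g$, and $g^*(\chi\cdot x)=g^*\chi\cdot g^*x$.

\begin{lemma}\label{glue}
There is a system of elements $x_Y\in T(Y)$, for all nilpotent $Y$, such that $g^*x_Y=x_{Y'}$ for every $G$-map $g:Y'\to Y$. The group $\hC_F=M(\mathrm{pt})$, acting by pull-back and twisting, permutes such systems simply transitively.
\end{lemma}

\begin{proof}
We may assume that $G\ne1$. For each prime $p$ dividing $|G|$, let $Z_p$ be the set of cosets of a Sylow $p$-subgroup. Choose $x_p\in T(Z_p)$, and integers $k_p$ with
\[
\sum_pk_p|Z_p|=1.
\]
Let $q_p$ and $r_p$ be the projections of $Y\times Z_p$ to $Y$ and $Z_p$. For $Y$ nilpotent, define $\Phi:T(Y)\to M(Y)$ by
\[
\Phi(x)=\prod_p\Bigl(q_{p*}\bigl(q_p^*x/r_p^*x_p\bigr)\Bigr)^{k_p}.
\]
The first identity in (\ref{mackey}) gives $\Phi(\chi\cdot x)=\chi\,\Phi(x)$. So there is a unique $x_Y\in T(Y)$ with $\Phi(x_Y)=1$. The second identity gives $\Phi(g^*x)=g^*\Phi(x)$. Hence $g^*x_Y=x_{Y'}$.

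Let $(x'_Y)$ be another system, and put $\chi_Y=x'_Y/x_Y$. These characters are compatible with pull-back. With $f_p:Z_p\to\mathrm{pt}$, put
\[
\chi=\prod_p(f_{p*}\chi_{Z_p})^{k_p}\in\hC_F.
\]
For $Y$ nilpotent and $g:Y\to\mathrm{pt}$, (\ref{mackey}) gives
\[
g^*\chi=\prod_p(q_{p*}r_p^*\chi_{Z_p})^{k_p}=\prod_p(q_{p*}q_p^*\chi_Y)^{k_p}=\chi_Y.
\]
So $\chi$ carries the first system to the second. It is the only character that does so, since every $\chi'\in\hC_F$ equals $\prod_p(f_{p*}f_p^*\chi')^{k_p}$.
\end{proof}

\subsection{}
Evaluating $x_{G/H}$ at the coset $H$, we obtain $(\pi_H,\psi_H)\in T(H)$ for every nilpotent $H$. These pairs are compatible with restriction and conjugation. Restriction to the trivial subgroup shows that $\psi_H=\psi$ is independent of $H$. Taking $H=\langle\sigma\rangle$, we get $\omega_\sigma={}^\sigma\psi/\psi$ for every $\sigma\in G$. This proves part (1).

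Let $S$ be a finite set of places of $F$, containing the archimedean ones, outside which $E/F$ and all the $\pi_H$ are unramified. For $v\notin S$, choose a place $w\mid v$ of $E$. Its decomposition group $D$ is cyclic, and the place $u$ of $F_D$ below $w$ has degree one over $v$. Define $t_v$ to be the Hecke matrix of $\pi_D$ at $u$. Since ${}^\sigma\pi_D=\pi_{\sigma D\sigma^{-1}}$, it does not depend on $w$.

We claim that $t^{F_H}=\pi_H$ for every nilpotent $H$. Let $u'$ and $u''$ be the places of $F_H$ and $F_{D\cap H}$ below $w$, and put $f=[D:D\cap H]$. Then
\[
f(u'/v)=f(u''/u)=f,\qquad f(u''/u')=1.
\]
Both $\pi_H$ and $\pi_D$ have base change $\pi_{D\cap H}$. So the Hecke matrix of $\pi_H$ at $u'$ equals that of $\pi_{D\cap H}$ at $u''$, which is $t_v^f$. This proves the claim. Hence $t$ is a formal cusp form, and $\Pi=t^E\otimes\psi$.

Conversely, any pair $(t',\psi')$ as in part (2) gives elements $(t'^{F_H},\psi')\in T(H)$ compatible with restriction and conjugation, and so a system as in Lemma \ref{glue}. This system determines the pair, because $t'_v=(t'^{F_D})_u$. The uniqueness in part (2) therefore follows from the lemma.

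\subsection{}
It remains to prove part (3). By Brauer's theorem, $\rho=\sum_in_i\Ind_{H_i}^G\chi_i$, with $n_i\in\Z$, $H_i$ nilpotent and $\chi_i$ of degree one. Regard $\chi_i$ as an idele class character of $F_{H_i}$. Comparing Euler factors, we find
\begin{align*}
L^S(s,t\otimes\rho)&=\prod_iL^S(s,\pi_{H_i}\otimes\chi_i)^{n_i},\\
L^S(s,t\otimes t^\vee\otimes\rho)&=\prod_iL^S\bigl(s,(\pi_{H_i}\otimes\chi_i)\times\pi_{H_i}^\vee\bigr)^{n_i}.
\end{align*}
The continuation and the functional equations follow from those of standard and Rankin--Selberg $L$-functions, the factors at $S$ being defined by the same products. If $n>1$, each factor in the first product is holomorphic and non-zero for $\operatorname{Re}s\ge1$ (\cite{JS1}, \cite{JS2}).

Finally, $\chi_i^E=1$. If $\pi_{H_i}\otimes\chi_i\simeq\pi_{H_i}$, then $\chi_i$ fixes $(\pi_{H_i},\psi)$, and so $\chi_i=1$ by Proposition \ref{solv}. The order of the pole of the second product at $s=1$ is therefore
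\[
\sum_{i:\,\chi_i=1}n_i=\dim\rho^G.
\]
This completes the proof of Theorem \ref{main}. \qed

\begin{thebibliography}{Lab2}

\bibitem[AC]{AC} J. Arthur and L. Clozel, \emph{Simple algebras, base change, and the advanced theory of the trace formula}, Ann. of Math. Studies 120, Princeton University Press, 1989.

\bibitem[CR]{CR} L. Clozel and C. S. Rajan, \emph{Solvable base change}, J. reine angew. Math. 772 (2021); arXiv:1806.02513.

\bibitem[D]{D} A. Dress, \emph{Contributions to the theory of induced representations}, in Algebraic $K$-theory II, Lecture Notes in Math. 342, Springer, 1973.

\bibitem[F]{F} Y. Z. Flicker, \emph{On twisted lifting}, Trans. Amer. Math. Soc. 290 (1985), 161--178.

\bibitem[JS1]{JS1} H. Jacquet and J. A. Shalika, \emph{A non-vanishing theorem for zeta functions of $GL_n$}, Invent. Math. 38 (1976), 1--16.

\bibitem[JS2]{JS2} H. Jacquet and J. A. Shalika, \emph{On Euler products and the classification of automorphic representations}, I and II, Amer. J. Math. 103 (1981), 499--558 and 777--815.

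\bibitem[Lab1]{Lab1} J.-P. Labesse, \emph{Cohomologie, $L$-groupes et fonctorialit\'e}, Compositio Math. 55 (1985), 163--184.

\bibitem[Lab2]{Lab2} J.-P. Labesse, \emph{Noninvariant base change identities}, M\'em. Soc. Math. France 61 (1995).

\bibitem[La]{La} E. Lapid, \emph{Some results on multiplicities for $SL(n)$}, Israel J. Math. 112 (1999), 157--186.

\bibitem[LR]{LR} E. Lapid and J. Rogawski, \emph{On twists of cuspidal representations of $GL(2)$}, Forum Math. 10 (1998), 175--197.

\bibitem[R1]{R1} C. S. Rajan, \emph{On the image and fibres of solvable base change}, Math. Res. Lett. 9 (2002), 499--508.

\bibitem[R2]{R2} C. S. Rajan, \emph{On the vanishing of the measurable Schur cohomology groups of Weil groups}, Compositio Math. 140 (2004), 84--98.

\bibitem[T]{T} J. Tate, \emph{Number theoretic background}, Proc. Sympos. Pure Math. 33, Part 2, Amer. Math. Soc., 1979, 3--26.

\end{thebibliography}

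\end{document}
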